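\documentclass{article}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\DeclareMathOperator{\tr}{tr}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\eps}{\varepsilon}
\newcommand{\CC}{\mathbb{C}}

\title{Optimal controlization of unknown Hamiltonian evolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Controlization is the task of adding a control qubit to the evolution $e^{-itH}$ when the Hamiltonian $H$ is unknown and can only be run forward in time. The known methods whose cost is independent of the dimension use a number of queries polynomial in the inverse error $1/\eps$. We show that, for $\|H\|\le 1$, the optimal dimension-independent number is of order $t+\log(1/\eps)/\log(e+\log(1/\eps)/t)$. We also treat the version in which the relative phase is fixed by the traceless part of $H$. There we obtain a polylogarithmic dependence on $1/\eps$ for all times, and the optimal order $\min(d,\,t\log(1/\eps))$ in dimension $d$ when $\log(1/\eps)\le t\le 1/\eps$.
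\end{abstract}

\section{Introduction}

A \emph{controlization} of the evolution $e^{-itH}$ on $\CC^d$ is a quantum circuit that implements
\[
 C_\theta(t,H)=\ket0\bra0\otimes 1+\ket1\bra1\otimes e^{i\theta}e^{-itH}
\]
for some phase $\theta$. The Hamiltonian $H$ is unknown, and the circuit can only use it through \emph{queries} $e^{-i\tau H}$ with $\tau\ge0$. For example, one query is enough if we own an eigenvector of $H$, with eigenvalue $\lambda$. The control qubit decides whether the eigenvector or the system is sent to the black box, and $\theta=t\lambda$. This trick goes back to Kitaev \cite{kitaev}.

The phase cannot be dispensed with, because $H$ and $H+c$ give the same black box. One can leave it \emph{free}, that is, let it depend on $H$ in any way. One can also ask for the \emph{centred} phase $\theta=t\tr(H)/d$, which gives the controlled evolution of the traceless part of $H$.

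An arbitrary unitary black box cannot be controlled \cite{araujo,gavorova}, so it is essential that the evolution can be interrupted. Janzing \cite{janzing} used decoupling pulses for this purpose in the case of pair interactions. For a general $H$ of norm at most $1$, Nakayama, Soeda and Murao \cite{nsm} reached error $\eps$ at a cost polynomial in $1/\eps$. Dong, Nakayama, Soeda and Murao \cite{dnsm} gave an exact method with $d$ queries, and a randomized one with $O(t^2/\eps)$ queries in every dimension. Since $d$ is exponential in the number of qubits, the second method is the one that serves as a subroutine, for instance in transforming eigenvalues \cite{odake} and in learning Hamiltonians \cite{zhao}. Chowdhury, van den Berg and Wocjan \cite{cbw} improved it for $2$-local Hamiltonians, still at a cost polynomial in $1/\eps$. The usual way to higher precision is blocked here, since product formulas of order greater than two need negative times \cite{sheng,suzuki}. As far as we know, it was open whether the dependence on $1/\eps$ can be made polylogarithmic without paying for the dimension, and the optimal number of queries was unknown.

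Our aim is to determine this number. For a free phase, we show that the optimal bound valid in all dimensions is
\[
 \Theta\left(t+\frac{\log(1/\eps)}{\log\big(e+\log(1/\eps)/t\big)}\right).
\]
For instance, when $t=1$, fourteen queries give an error below $10^{-10}$, whatever the number of qubits. The centred phase turns out to be strictly more expensive. For small $\eps$ and $\log(1/\eps)\le t\le1/\eps$, its cost is
\[
 \Theta\big(\min(d,\ t\log(1/\eps))\big).
\]

Section~\ref{sec:free} deals with the free phase. The construction is short: a known pulse sequence, devised to protect a state from noise \cite{dgr,uhrig,mukhtar}, makes any fixed state behave like the eigenvector in Kitaev's trick. The matching lower bound comes from a polynomial of nearly constant modulus whose argument has to turn by $t$.

In Section~\ref{sec:centred}, we expand the phase acquired by the protected state, and cancel its nonlinear terms between the two values of the control. This gives the centred phase with $O(t\ell+\ell^2)$ queries, where $\ell=\log(t/\eps)$. In Section~\ref{sec:lower}, we prove the lower bound for this version by continuing the circuit analytically to imaginary energies. Outside the range of times given above, our two bounds for the centred phase can differ by a logarithmic factor, and we do not close this gap.

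\section{Preliminaries}

\subsection{Notations}

Throughout, $d\ge2$ and $H$ is a Hermitian operator on $\CC^d$. We put $\mu(H)=\tr(H)/d$. The symbol $\|\cdot\|$ denotes the Euclidean norm or the operator norm, and $\|\cdot\|_\diamond$ denotes the diamond norm. Inner products are antilinear in the first variable, and logarithms are natural.

For $t>0$ and $0<\eps<1$, the function $r\mapsto(t/r)^r$ decreases from $1$ to $0$ on $[t,\infty)$. Let $\Lambda=\Lambda(t,\eps)>t$ be the point where it equals $\eps$. This quantity is familiar from Hamiltonian simulation \cite{gslw}, and satisfies
\[
 \Lambda(t,\eps)=\Theta\left(t+\frac{\log(1/\eps)}{\log\big(e+\log(1/\eps)/t\big)}\right).
\]

\subsection{Controlization schemes}

A \emph{scheme} with $L\ge1$ queries acts on a control qubit, a system $\CC^d$, and a finite-dimensional workspace which is discarded at the end. It consists of $L$ queries, separated by unitaries and measurements (with finitely many outcomes) that do not depend on $H$. The operations and the durations of the queries may depend on earlier outcomes, so randomized and adaptive methods are included. We write $\mathcal S_H$ for the resulting channel on the control and the system.

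\begin{defi}
A scheme has \emph{error at most $\eps$} at time $t$ if, for each $H$ with $\|H\|\le1$, there is a real $\theta$ such that $\mathcal S_H$ is within $\eps$, in diamond norm, of conjugation by $C_\theta(t,H)$. It has \emph{centred error at most $\eps$} if this holds with $\theta=t\mu(H)$. The least numbers of queries of such schemes are denoted $Q_d(t,\eps)$ and $Q^\circ_d(t,\eps)$ respectively.
\end{defi}

By swapping registers, we can assume that all queries act on the same copy of $\CC^d$. Recording the outcomes in additional registers, we can write $\mathcal S_H(\rho)=\tr_E(V_H\rho V_H^*)$, where $E$ is the discarded space and
\begin{equation}\label{eq:V}
 V_H=M_LO_LM_{L-1}\cdots O_1M_0,\qquad O_l=\sum_r\ket r\bra r\otimes e^{-i\tau_{l,r}H}\otimes 1.
\end{equation}
Here the $M_l$ are isometries independent of $H$, the index $r$ runs over the records of earlier outcomes, and $\tau_{l,r}\ge0$.

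Both lower bounds rest on one matrix coefficient. Let $v$ be the first basis vector of $\CC^d$. Define two vectors of $E$, of norm at most $1$, and their inner product:
\[
 a_0(H)=\big(\bra{0,v}\otimes1\big)V_H\ket{0,v},\qquad
 a_1(H)=\big(\bra{1,e^{-itH}v}\otimes1\big)V_H\ket{1,v},\qquad
 f(H)=\langle a_0(H),a_1(H)\rangle.
\]

\begin{lemm}\label{coherence}
We have $|f(H)|\le1$, and $f(H+c)=e^{ict}f(H)$ for real $c$. If $\mathcal S_H$ is within $\eps$ of conjugation by $C_\theta(t,H)$, then
\[
 |f(H)-e^{i\theta}|\le\eps,\qquad \|a_0(H)-e^{-i\theta}a_1(H)\|^2\le2\eps.
\]
\end{lemm}

\begin{proof}
The first bound is the Cauchy--Schwarz inequality. By the definition of the partial trace,
\[
 f(H)=\bra{1,e^{-itH}v}\ \mathcal S_H\big(\ket{1,v}\bra{0,v}\big)\ \ket{0,v}.
\]
For each sequence of outcomes, adding $c$ to $H$ only multiplies the state by a global phase. So $\mathcal S_{H+c}=\mathcal S_H$, which gives the formula for $f(H+c)$. For conjugation by $C_\theta(t,H)$, the displayed coefficient is $e^{i\theta}$, whence $|f(H)-e^{i\theta}|\le\eps$. Finally, the squared norm is at most $2-2\,\mathrm{Re}(e^{-i\theta}f(H))$.
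\end{proof}

\subsection{Timetables}

Our schemes need no measurement. They use the system and a \emph{reference}, made of further copies of $\CC^d$ and prepared in a fixed state $\Phi$. A \emph{timetable} is a sequence of queries of prescribed durations, each applied to one of these copies of $\CC^d$, with fixed unitaries in between. We use the same letter for a timetable and for the unitary that it performs.

\begin{lemm}\label{merge}
Let $T_0$ and $T_1$ be timetables with $L_0$ and $L_1$ queries and the same total duration. Then $\ket0\bra0\otimes T_0+\ket1\bra1\otimes T_1$ can be performed with $L_0+L_1-1$ queries. Suppose moreover that, for all unit vectors $\psi$,
\[
 \|T_0(\psi\otimes\Phi)-e^{i\alpha_0}\psi\otimes\Phi\|\le\delta,\qquad
 \|T_1(\psi\otimes\Phi)-e^{i\alpha_1}e^{-itH}\psi\otimes\Phi\|\le\delta.
\]
Then the resulting channel is within $2\delta$ of conjugation by $C_{\alpha_1-\alpha_0}(t,H)$.
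\end{lemm}

\begin{proof}
The two timetables subdivide the same time interval. Make one query for each piece of the common refinement. Swaps conditioned on the control bring the right register to the black box, and the fixed unitaries are also applied conditionally on the control.

Under the hypothesis, the resulting isometry is within $\delta$, in operator norm, of $e^{i\alpha_0}C_{\alpha_1-\alpha_0}(t,H)\otimes\ket\Phi$. Two isometries at distance $\delta$ define channels at diamond distance at most $2\delta$.
\end{proof}

The exact method mentioned in the introduction is of this form.

\begin{prop}[\cite{dnsm}]\label{exact}
We have $Q_d^\circ(t,0)\le d$.
\end{prop}

\begin{proof}
Let $\Phi$ be the antisymmetric state of $d$ copies of $\CC^d$. Applying $e^{-itH/d}$ to each copy multiplies $\Phi$ by $\det(e^{-itH/d})=e^{-it\mu(H)}$. Take this as $T_0$, and let $T_1$ be one query of duration $t$ on the system.
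\end{proof}

\subsection{Uhrig's sequence}

For $N\ge1$ and $1\le j\le N$, let
\[
 \tau_j=\sin^2\frac{j\pi}{2N}-\sin^2\frac{(j-1)\pi}{2N}=\sin\frac{\pi}{2N}\,\sin\frac{(2j-1)\pi}{2N}.
\]
These numbers are positive, their sum is $1$, and $\tau_{N+1-j}=\tau_j$. For noncommuting variables $X$ and $Y$, consider the alternating product with $N$ factors
\[
 U(X,Y)=e^{\tau_1X}e^{\tau_2Y}e^{\tau_3X}\cdots.
\]
The durations are due to Uhrig \cite{uhrig}, and the next property to Yang and Liu \cite{yangliu}. We include a proof, which follows the counting of zeros used by Murota, Dai and Koczor \cite{mdk} for a closely related identity.

\begin{lemm}\label{uhrig}
The series $U(X,Y)$ and $U(Y,X)$ agree in all degrees less than $N$.
\end{lemm}

\begin{proof}
Let $X_j=X$ for odd $j$ and $X_j=Y$ for even $j$. Put
\[
 c_j(\beta)=\sin\frac\pi{2N}\,\sin\Big(\beta+\frac{(j-1)\pi}N\Big),\qquad
 W(\beta)=e^{c_1(\beta)X_1}\cdots e^{c_{2N}(\beta)X_{2N}}.
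\]
Then $W(\pi/2N)=U(X,Y)U(Y,X)^{-1}$.

Suppose that $\beta$ is a multiple of $\pi/N$, and read indices modulo $2N$. There is an index $j$ such that $c_j=c_{j+N}=0$ and $c_{j+l}=-c_{j-l}$ for all $l$. Since $X_{j+l}=X_{j-l}$, a cyclic rotation of the product cancels from the middle outwards. So $W(\beta)=1$.

A coefficient of degree $k\ge1$ of $W(\beta)$ is therefore a trigonometric polynomial of degree at most $k$ with $2N$ zeros in a period. It vanishes identically if $k<N$.
\end{proof}

From now on, $\Phi=d^{-1/2}\sum_j\ket{j,j}$ is the maximally entangled state of two copies of $\CC^d$. Let $Z=2\ket\Phi\bra\Phi-1$ and $K=H\otimes1$. We define
\[
 G(s)=e^{-i\tau_1sK}\,Z\,e^{-i\tau_2sK}\,Z\cdots Z\,e^{-i\tau_NsK},\qquad g(s)=\langle\Phi,G(s)\Phi\rangle.
\]
For $s\ge0$, this is a timetable with $N$ queries and total duration $s$. The protection of a state by such reflections was introduced by Dhar, Grover and Roy \cite{dgr}, and combined with Uhrig's durations in \cite{mukhtar}. See \cite{uhriglidar} for error bounds of the following kind.

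\begin{lemm}\label{protect}
For real $s$, we have $1-|g(s)|^2\le(s^N/N!)^2$. If $g(s)=|g(s)|e^{i\alpha}$, then
\[
 \|G(s)\Phi-e^{i\alpha}\Phi\|\le\sqrt2\,|s|^N/N!.
\]
\end{lemm}

\begin{proof}
Let $u(s)=U(-isK,-isZKZ)$. We have $u(s)=G(s)Z^{N-1}$, so $u(s)\Phi=G(s)\Phi$. Conjugation by $Z$ exchanges the two arguments of $U$. By Lemma~\ref{uhrig}, $u(s)-Zu(s)Z$ vanishes to order $N$ at $s=0$.

The factors of $u(s)$ are unitary, so the Leibniz rule gives $\|u^{(N)}(s)\|\le(\sum_j\tau_j)^N=1$. By Taylor's formula,
\[
 \|(1-Z)u(s)\Phi\|=\|(u(s)-Zu(s)Z)\Phi\|\le2|s|^N/N!.
\]
As $(1-Z)/2$ is the projection on the orthogonal complement of $\Phi$, the first claim follows. For the second, the squared norm is $2-2|g(s)|\le2(1-|g(s)|^2)$.
\end{proof}

\section{The cost of controlization with a free phase}\label{sec:free}

\begin{theo}\label{free}
There is an absolute constant $C$ such that, for all $t\ge1$ and $0<\eps\le1/8$:
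\begin{itemize}
\item[i)] $Q_d(t,\eps)\le7\Lambda(t,\eps)$ for every $d$,
\item[ii)] $Q_d(t,\eps)\ge\Lambda(t,\eps)/42$ for every $d\ge C(\Lambda(t,\eps)/\eps)^2$.
\end{itemize}
\end{theo}

We prove i) in Subsection~\ref{sub:up}, and ii) in the two subsections after it.

\subsection{The construction}\label{sub:up}

\begin{prop}\label{freeup}
For all $N\ge1$ and $t>0$, there is a scheme with $N$ queries, of total duration $t$, whose error is at most $3t^N/N!$.
\end{prop}

\begin{proof}
Let $T_0$ be $G(t)$, acting on the reference, and let $T_1$ be one query of duration $t$ on the system. By Lemma~\ref{protect}, we can apply Lemma~\ref{merge} with $\delta=\sqrt2\,t^N/N!$.
\end{proof}

Take $N=\lceil2e\Lambda\rceil$. Since $\Lambda>1$, we have $6\le N\le7\Lambda$. The error is at most
\[
 3(et/N)^N\le3\cdot2^{-N}(t/\Lambda)^N\le\eps,
\]
which proves i).

\begin{rema}
When $d=2^n$, the controlled swaps and reflections take $O(n)$ elementary gates per query. The shortest query lasts $t\sin^2(\pi/2N)\ge t/N^2$.
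\end{rema}

\subsection{From a scheme to a polynomial}

We combine the symmetrization step of the polynomial method \cite{beals} with a winding argument. Winding numbers were used in \cite{gavorova} for unitary black boxes. We also need the concentration of Haar measure \cite{meckes}: a function on the unitary group $\mathrm U(d)$ which is $\lambda$-Lipschitz for the Hilbert--Schmidt norm has standard deviation $O(\lambda/\sqrt d)$.

\begin{lemm}\label{topoly}
Suppose that a scheme with $L$ queries has error at most $\eps\le1/8$ at time $t$. Let $D=2L+1$, and suppose that $d\ge C'(D/\eps)^2$, where $C'$ is a large enough absolute constant. Then there is a complex polynomial $p$ of degree at most $D$ such that
\[
 \big|\,1-|p(w)|^2\,\big|\le4\eps\qquad(0\le w\le1),
\]
and such that the argument of $p(w)$ changes by exactly $t$ as $w$ goes from $0$ to $1$.
\end{lemm}

\begin{proof}
Let $0\le x\le1$ and $H=xP$. Here $P=R\,\mathrm{diag}(b)R^*$, where $b\in\{0,1\}^d$ and $R$ is a Haar distributed unitary. Since
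\[
 e^{-i\tau H}=1+(e^{-i\tau x}-1)P,
\]
the number $f(H)$ is given by a polynomial of degree at most $D$ in $b$. Its mean over $R$ depends only on $j=\sum_lb_l$. The average of a product of $k$ distinct coordinates of $b$, over all $b$ with sum $j$, is $\binom jk/\binom dk$. So the mean of $f(H)$ is $p_x(j/d)$, where $p_x$ is a polynomial of degree at most $D$. By interpolation, $p_x$ depends continuously on $x$.

If $R$ is replaced by $R'$, each $e^{-i\tau H}$ moves by at most $2\|R-R'\|$, whatever $\tau$ is. By \eqref{eq:V}, $f(H)$ is thus an $O(D)$-Lipschitz function of $R$. Its standard deviation is at most $\eps/2$ if $C'$ is large. Lemma~\ref{coherence} gives $1-\eps\le|f(H)|\le1$, hence
\[
 1-\tfrac32\eps\le|p_x(j/d)|\le1\qquad(0\le j\le d).
\]
Let $M$ be the maximum of $|p_x|$ on $[0,1]$. Markov's inequality gives $|p_x'|\le2D^2M$ there. So $M\le1+D^2M/d$, and therefore $M\le2$. Each value of $p_x$ on $[0,1]$ is then within $2D^2/d\le\eps/2$ of a value $p_x(j/d)$. It follows that $1-2\eps\le|p_x|\le1+\eps/2$, which implies the required bound on the modulus.

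In particular, $p_x$ has no zero on $[0,1]$. The change $A(x)$ of its argument along this interval is a continuous function of $x$. We have $p_x(0)=f(0)$, and $p_x(1)=f(x\cdot1)=e^{ixt}f(0)$ by Lemma~\ref{coherence}. So $A(x)-xt\in2\pi\mathbb Z$. As $p_0$ is constant, $A(0)=0$, and hence $A(x)=xt$. We take $p=p_1$.
\end{proof}

\subsection{Polynomials of nearly constant modulus}

\begin{lemm}\label{unimod}
If $p$ is as in Lemma~\ref{topoly} and $t>0$, then $D\ge t/\pi$ and $4\eps\ge\big(t/(14D)\big)^{2D}$.
\end{lemm}

\begin{proof}
Each root $z$ of $p$ contributes to the change of argument the signed angle under which $[0,1]$ is seen from $z$. In absolute value, this angle is at most $\pi$, and also at most $\int_0^1|w-z|^{-1}dw$. The first bound gives $D\ge t/\pi$. Some root $z$ contributes at least $t/D$, and by the second bound it is within $D/t$ of $[0,1]$.

Let $\bar p$ be the polynomial with conjugate coefficients, and let $q=1-p\bar p$. Then $q$ has degree at most $2D$, we have $|q|\le4\eps$ on $[0,1]$, and $q(z)=1$. Put $\zeta=2z-1$, so that $|\zeta|\le1+2D/t$. Bernstein's bound for the growth of a polynomial outside an interval gives
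\[
 1=|q(z)|\le4\eps\max_\pm\big|\zeta\pm\sqrt{\zeta^2-1}\big|^{2D}\le4\eps\,(2|\zeta|+1)^{2D}.
\]
To conclude, $2|\zeta|+1\le3+4D/t\le(3\pi+4)D/t\le14D/t$.
\end{proof}

We can now prove ii). We may assume that $L\le\Lambda$, so that $D\le3\Lambda$ and the two lemmas apply with $C=9C'$. Put $r=14D$. Then $r>t$ and
\[
 (t/r)^r\le(4\eps)^7\le\eps.
\]
Hence $\Lambda\le14D\le42L$, and Theorem~\ref{free} is proved.

\begin{rema}
The sign of the durations played no role in this lower bound. With a free phase, backward queries therefore save at most a constant factor.
\end{rema}

\section{Construction of a scheme with the centred phase}\label{sec:centred}

The phase in Proposition~\ref{freeup} is a nonlinear function of $H$, and in general it differs from $t\mu(H)$ by much more than the error of the scheme. In this section we correct it.

\begin{theo}\label{centredup}
Let $t\ge1$, $0<\eps\le1/8$ and $\ell=\log(t/\eps)$. Then $Q_d^\circ(t,\eps)=O(t\ell+\ell^2)$, uniformly in $d$.
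\end{theo}

The point is that a scalar phase can be reversed even though time cannot: it is enough to produce it for the other value of the control.

\subsection{The logarithm of the return amplitude}

\begin{lemm}\label{phase}
Let $r=N/6$. For real $s$ with $|s|<r$, we have $g(s)=|g(s)|e^{-i\varphi(s)}$, where
\[
 \varphi(s)=\mu(H)\,s+\sum_{k\ge3\text{ odd}}b_ks^k,
\]
and the $b_k$ are real numbers with $|b_k|\le2r^{1-k}$.
\end{lemm}

\begin{proof}
The function $g$ is entire, and $|g(s)|\le e^{|s|}$. Since $\tau_{N+1-j}=\tau_j$, we have $G(s)^*=G(-s)$ for real $s$, so that $g(-s)=\overline{g(s)}$. By Lemma~\ref{protect}, the entire function $1-g(s)g(-s)$ vanishes to order $2N$ at $0$. On the circle $|s|=N$ it is bounded by $2e^{2N}$. The Schwarz lemma gives
\[
 |1-g(s)g(-s)|\le2(e/6)^{2N}<1\qquad(|s|\le r).
\]
So $g$ has no zero in this disc, and has there a holomorphic logarithm $\sum_{k\ge1}h_ks^k$. The real part of this logarithm is at most $r$, so Carath\'eodory's inequality gives $|h_k|\le2r/r^k$.

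For real $s$, put $\varphi(s)=-\mathrm{Im}\log g(s)$. This function is odd because $g(-s)=\overline{g(s)}$. Lastly, $Z\Phi=\Phi$ gives $h_1=g'(0)=-i\langle\Phi,K\Phi\rangle=-i\mu(H)$.
\end{proof}

\subsection{Real numbers with vanishing odd power sums}

If we run $G$ for the durations $s|x_1|,\dots,s|x_m|$, and let the sign of $x_i$ select the value of the control, then the coefficient $b_k$ is multiplied by $\sum_ix_i^k$. We need to cancel these power sums with few bounded numbers.

\begin{lemm}\label{nodes}
For each $N\ge1$, there are $m\le12N$ real numbers $x_1,\dots,x_m$ in $[-1,1]$ such that
\[
 \sum_ix_i=1,\qquad\sum_ix_i^k=0\quad\text{for all odd $k$ with }3\le k\le N.
\]
\end{lemm}

\begin{proof}
Integrals are taken over $\mathbb R/2\pi\mathbb Z$. Let $F_n(\beta)=\sum_{|j|<n}(1-|j|/n)e^{ij\beta}$ be the Fej\'er kernel, and let $\kappa=(2F_{2N}-F_N)/2\pi$ be the de la Vall\'ee Poussin kernel. We have $\int\kappa q=q(0)$ for every trigonometric polynomial $q$ of degree at most $N$. We are going to replace $\kappa$ by a step function with integer values.

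The degree of $\kappa$ is $2N-1$, and $\int|\kappa|\le3$. Bernstein's inequality in $L^1$ gives $\int|\kappa'|\le6N$. Moreover, the circle splits into at most $4N-2$ arcs on which $\kappa$ is monotone. So the integer part $\lfloor\kappa\rfloor$ is a step function of total variation at most $10N-2$.

For the fractional part, we use a classical argument from the Markov moment problem \cite{krein}. To a measurable function $\rho$ with values in $[0,1]$, associate its real Fourier coefficients of order at most $N$, followed by $\int\rho(\beta)\cos((N+1)\beta)\,d\beta$. These vectors form a convex set, which is compact by weak compactness. Start from the vector of $\kappa-\lfloor\kappa\rfloor$, and increase the last coordinate as much as possible. We reach a boundary point, given by some function $\rho$. A supporting hyperplane at this point provides a nonzero real trigonometric polynomial $S$, of degree at most $N+1$, such that $\rho$ maximizes $\int\rho S$. So $\rho$ is almost everywhere the indicator of $\{S>0\}$, which has at most $2N+2$ jumps.

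The step function $\chi=\lfloor\kappa\rfloor+\rho$ has integer values and total variation at most $12N$, and $\int\chi q=q(0)$ when $\deg q\le N$. Integrate by parts, and split each jump into unit jumps. We obtain $m\le12N$ points $\beta_i$ and signs $\sigma_i$ such that
\[
 q'(0)=\int\chi q'=\sum_i\sigma_i\,q(\beta_i)\qquad(\deg q\le N).
\]
It remains to put $x_i=\sigma_i\sin\beta_i$, and to take $q(\beta)=\sin^k\beta$ with $k$ odd.
\end{proof}

\subsection{The two timetables}

\begin{prop}\label{block}
Let $N\ge1$ and $0<s\le N/12$. There is a scheme with at most $12N^2$ queries whose centred error at time $s$ is at most $42N^2(6s/N)^N$.
\end{prop}

\begin{proof}
Take the numbers $x_i$ of Lemma~\ref{nodes}. The timetable $T_0$ applies $G(sx_i)$ to the reference for each $i$ with $x_i>0$. The timetable $T_1$ applies $G(-sx_i)$ to the reference for each $i$ with $x_i<0$, and then makes one query of duration $s$ on the system. The total durations are equal because $\sum_ix_i=1$. By Lemma~\ref{merge}, we need at most $mN\le12N^2$ queries.

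Put $\eta=(6s/N)^N$ and
\[
 \alpha_0=-\sum_{x_i>0}\varphi(sx_i),\qquad\alpha=\sum_{x_i<0}\varphi(sx_i).
\]
By Lemmas~\ref{protect} and~\ref{phase}, and since $\varphi$ is odd, the two timetables send the reference to $e^{i\alpha_0}\Phi$ and $e^{i\alpha}\Phi$ respectively, up to an error of norm at most $m\sqrt2\,s^N/N!\le17N\eta$.

With $r=N/6$, we have $s/r\le1/2$, and the choice of the $x_i$ gives
\[
 |\alpha-\alpha_0-s\mu(H)|=\Big|\sum_{k>N\text{ odd}}b_ks^k\sum_ix_i^k\Big|
 \le2mr\sum_{k>N}(s/r)^k\le4N^2\eta.
\]
So Lemma~\ref{merge} applies with $\alpha_1=\alpha_0+s\mu(H)$ and $\delta=21N^2\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{centredup}]
Let $B=\lceil12t/N\rceil$, and run the scheme of Proposition~\ref{block} $B$ times with $s=t/B$. The centred phases add up, and so do the bounds on the errors. The total error is at most
\[
 42BN^22^{-N}\le42N(12t+N)2^{-N}.
\]
This is at most $\eps$ for some $N=O(\ell)$. The number of queries is at most $12BN^2\le144tN+12N^2$.
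\end{proof}

\begin{rema}
The total duration of the queries is now $O(t\ell)$, whereas it is exactly $t$ in Proposition~\ref{freeup}.
\end{rema}

\section{Lower bound for the centred phase}\label{sec:lower}

We now show that the term $t\log(1/\eps)$ cannot be removed. This time, the proof uses that durations are nonnegative.

\begin{theo}\label{centredlow}
For all $d\ge2$, $t>0$ and $0<\eps\le e^{-12}$, we have
\[
 Q_d^\circ(t,\eps)\ge\min\Big(\frac{d-1}4,\ \frac{t\log(1/\eps)}{120}\Big).
\]
\end{theo}

\subsection{Imaginary energies}

Fix a scheme with $L$ queries. For $J\subseteq\{2,\dots,d\}$, let $P_J$ be the projection on the corresponding basis vectors, so that $P_Jv=0$. Formula \eqref{eq:V} with $H=xP_J$ makes sense for complex $x$. It defines an entire function $V(x)$, which is a contraction when $\mathrm{Im}\,x\le0$. For $c\in\{0,1\}$, put
\[
 A_c(x)=\big(\bra{c,v}\otimes1\big)V(x)\ket{c,v}.
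\]
For real $x$, we have $A_c(x)=a_c(xP_J)$.

On the negative imaginary axis, the black box damps the coordinates in $J$. The next lemma says that such a damping is hard to notice. It is in the spirit of the bound of Regev and Schiff for search with a faulty oracle \cite{regev}.

\begin{lemm}\label{damp}
For each integer $n$ with $1\le n\le d-1$, there is a set $J$ of size $n$ such that
\[
 \|A_0(-iy)-A_0(0)\|^2\le\frac{Ln}{d-1}\qquad\text{for all }y\ge0.
\]
\end{lemm}

\begin{proof}
Run the scheme on $\ket{0,v}$ with $H=0$, and let $\psi_l$ be the state just before the $l$th query. The numbers $\sum_l\|P_{\{j\}}\psi_l\|^2$, for $2\le j\le d$, add up to at most $L$. Let $J$ index the $n$ smallest, and write $P=P_J$. Then $\sum_l\|P\psi_l\|^2\le Ln/(d-1)$.

For $x=-iy$, write the vector just before the $l$th query as $\psi_l+\Delta$. On the component where the record is $r$, this query acts as $1-P+\gamma P$, with $\gamma=e^{-\tau_{l,r}y}\in[0,1]$. On this component, the difference between the two runs becomes
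\[
 (1-P)\Delta+\gamma P\Delta-(1-\gamma)P\psi_l.
\]
By orthogonality and convexity, its squared norm is at most
\[
 \|(1-P)\Delta\|^2+\gamma\|P\Delta\|^2+(1-\gamma)\|P\psi_l\|^2.
\]
Summing over the records, we see that the query increases $\|\Delta\|^2$ by at most $\|P\psi_l\|^2$. The isometries $M_l$ do not change $\|\Delta\|$, and $\Delta=0$ at the start. The result follows.
\end{proof}

\subsection{Continuation of the phase}

\begin{proof}[Proof of Theorem~\ref{centredlow}]
Suppose that the scheme has centred error at most $\eps$, and that $L\le(d-1)/4$. Let $n=\lfloor(d-1)/(4L)\rfloor\ge1$, take $J$ as in Lemma~\ref{damp}, and put $w=n/d$. Since $d\ge5$ and $n\ge(d-1)/(8L)$, we have $w\ge1/(10L)$.

Consider the holomorphic vector function
\[
 F(x)=A_0(x)-e^{-itwx}A_1(x).
\]
Its norm is at most $2$ in the closed lower half-plane. For $-1\le x\le1$, the centred phase of $xP_J$ is $twx$, so $\|F(x)\|\le\sqrt{2\eps}$ by Lemma~\ref{coherence}.

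Let $y=\log(1/\eps)/12\ge1$. The harmonic measure of $[-1,1]$ in the lower half-plane, seen from $-iy$, is
\[
 \omega=\frac2\pi\arctan\frac1y\ge\frac1{2y}.
\]
As $\log\|F\|$ is subharmonic and bounded above, the two-constants theorem gives
\[
 \|F(-iy)\|\le2^{1-\omega}(2\eps)^{\omega/2}\le2\eps^{1/(4y)}=2e^{-3}<\tfrac1{10}.
\]
Therefore $\|A_0(-iy)\|\le e^{-twy}+1/10$.

On the other hand, $\|A_0(0)\|\ge|f(0)|\ge1-\eps$, and $Ln/(d-1)\le1/4$. By Lemma~\ref{damp}, $\|A_0(-iy)\|\ge1/2-\eps$. Comparing the two estimates, we get $e^{-twy}\ge2/5-\eps>1/e$. So $twy<1$, and
\[
 L\ge\frac1{10w}>\frac{ty}{10}=\frac{t\log(1/\eps)}{120}.\qedhere
\]
\end{proof}

\begin{rema}
The two lower bounds also hold if $H$ is promised to be traceless. Indeed, they only use Hamiltonians $H=xP$ with $|x|\le1$ and $P$ a projection. For these, $H-\mu(H)$ has norm at most $1$ and gives the same channel.
\end{rema}

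Together with Proposition~\ref{exact} and Theorem~\ref{centredup}, this determines the cost of the centred phase in every dimension, for the following range of times.

\begin{coro}
Let $0<\eps\le e^{-12}$ and $\log(1/\eps)\le t\le1/\eps$. Then, for every $d\ge2$,
\[
 Q_d^\circ(t,\eps)=\Theta\big(\min(d,\ t\log(1/\eps))\big),\qquad\text{whereas}\qquad Q_d(t,\eps)=O(t).
\]
\end{coro}

\begin{proof}
In this range, $\ell=\log(t/\eps)\le2\log(1/\eps)\le2t$. So the bound of Theorem~\ref{centredup} is $O(t\log(1/\eps))$. Proposition~\ref{exact} gives the bound $d$, and Theorem~\ref{centredlow} matches the smaller of the two. Finally, $\Lambda(t,\eps)\le et$ because $e^{-et}\le\eps$, so the last claim follows from Theorem~\ref{free}.
\end{proof}

\end{document}
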